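\documentclass[reqno]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}
\newtheorem{cor}[theo]{\bf Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Non-coercive Hamilton-Jacobi equations with dynamic boundary conditions: comparison principles and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a comparison principle for evolution Hamilton-Jacobi equations in a half-space of any dimension $d$. The Hamiltonian depends on time and space and is neither convex nor coercive, and the boundary condition is only monotone in the normal derivative. The result contains the main theorem of N.~Forcadel, C.~Imbert and R.~Monneau (\textit{ESAIM: COCV}, 2025). Their two coercivity assumptions are replaced by a joint growth condition, which is optimal for boundary conditions $u_t=f(\partial_{x_d}u)$ when $d\ge2$. For Lipschitz data, we then remove the growth condition altogether and find the exact regularity that replaces it. Comparison always holds between $C^{0,\gamma}$ sub- and supersolutions if and only if $\gamma>1/2$ when $d=2$, and if and only if $\gamma>2-\sqrt2$ when $d\ge3$. The proofs use a conical penalization of the normal variable and no blow-up.
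\end{abstract}

\tableofcontents

\section{Introduction}

Let $d\ge1$, $T>0$ and $\Omega:=\R^{d-1}\times(0,+\infty)$. We ask when sub- and supersolutions of
\begin{equation}\label{eq:hj}
\begin{cases}
u_t+H(X,Du)=0&\quad\text{in}\quad(0,T)\times\Omega,\\
u_t+F(X,Du)=0&\quad\text{on}\quad(0,T)\times\partial\Omega
\end{cases}
\end{equation}
can be compared, where $X=(t,x)$. Solutions are understood in the viscosity sense, with $C^1$ test functions and with the relaxed boundary condition. At a boundary point, a subsolution thus satisfies $u_t+\min(F,H)(X,Du)\le0$ and a supersolution satisfies $u_t+\max(F,H)(X,Du)\ge0$.

We call a pair of functions $u,v:[0,T)\times\overline\Omega\to\R$ \emph{admissible} if $u$ is an upper semi-continuous subsolution of \eqref{eq:hj}, $v$ is a lower semi-continuous supersolution, and there are a uniformly continuous function $u_0$ and a constant $C_T$ such that
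\begin{equation}\label{eq:adm}
u(0,\cdot)\le u_0\le v(0,\cdot),\qquad u\le u_0+C_T,\qquad v\ge u_0-C_T.
\end{equation}
We say that \emph{comparison holds} if $u\le v$ in $[0,T)\times\overline\Omega$ for all admissible pairs.

We write $x=(x',x_d)$ and $p=(p',p_d)$. Time counts as a tangential variable, so that $X=(\xi,x_d)$ with $\xi=(t,x')$, and $Y=(s,y)=(\zeta,y_d)$ with $\zeta=(s,y')$. We set $Q:=(0,T)\times\overline\Omega$. The structure conditions involve nondecreasing moduli of continuity $\omega,\omega_L$ and two continuous functions
\[
k:[0,+\infty)\to[0,+\infty)\ \text{ nondecreasing},\qquad \psi:[1,+\infty)\to[1,+\infty)\ \text{ with $\psi(R)/R$ nondecreasing}.
\]
Points $X,Y$ range over $[0,T]\times\overline\Omega$, or over $[0,T]\times\partial\Omega$ when $F$ is involved.
\begin{equation}\label{eq:A}
\left\{\begin{array}{l}
\mbox{\bf i) (Continuity, bound and monotonicity)}\\
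\mbox{$H,F$ are continuous, $H(\cdot,0),F(\cdot,0)$ are bounded, and $F$ is nonincreasing in $p_d$.}\\[2mm]
\mbox{\bf ii) (Uniform continuity in the gradient)}\\
|G(X,p)-G(X,q)|\le\omega_L(|p-q|)\quad\mbox{for $G=H,F$, $L>0$ and $p,q\in[-L,L]^d$.}\\[2mm]
\mbox{\bf iii) (Continuity in the tangential variables)}\quad\mbox{If $x_d=y_d$, then}\\
H(Y,p)-H(X,p)\le\omega\big(|X-Y|\,(1+|p'|+k(|p_d|)+\max\{0,H(X,p)\})\big),\\
F(Y,p)-F(X,p)\le\omega\big(|X-Y|\,(1+|p'|+k(|p_d|)+\max\{0,H(X,p),F(X,p)\})\big).\\[2mm]
\mbox{\bf iv) (Joint growth at the boundary)}\quad\mbox{If $R\ge1$ and $|p'|\le R$, then}\\
\max(H,-F)(X,p',\psi(R))\ge R\quad\mbox{and}\quad\max(F,-H)(X,p',-\psi(R))\ge R.\\[2mm]
\mbox{\bf v) (Continuity in the normal variable where coercivity fails)}\\
\mbox{If $R\ge1$, $|p'|\le R$, $|p_d|=\psi(R)$, $H(X,p)\le R$ and $\xi=\zeta$, then}\\
H(Y,p)-H(X,p)\le\omega(|X-Y|\,|p_d|).
\end{array}\right.
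\end{equation}

\begin{theo}[A comparison principle without coercivity]\label{th:main}
Let $d\ge1$. Assume that $H,F$ satisfy \eqref{eq:A} and that
\begin{equation}\label{eq:osg}
\int_1^{+\infty}\frac{dR}{R+k(\psi(R))}=+\infty .
\end{equation}
Then comparison holds.
\end{theo}

\begin{rem}\label{rem:fim}
In \cite[Theorem 1.1]{FIM}, comparison is proved under i)--iii) with $k=0$, assuming moreover that $H\to+\infty$ as $|p_d|\to+\infty$ and $F\to+\infty$ as $p_d\to-\infty$, uniformly in $X$ and in bounded $p'$. In this situation we can take $\psi$ so large that $H(X,p',\pm\psi(R))>R$ and $F(X,p',-\psi(R))\ge R$ for $|p'|\le R$. Then iv) holds, v) is void and \eqref{eq:osg} is trivial. Hence Theorem~\ref{th:main} contains that result.
\end{rem}

Control problems and differential games with bounded Lipschitz data, with no controllability assumption, lead to functions $G=H,F$ such that
\begin{equation}\label{eq:L}
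|G(X,0)|\le C_0,\quad |G(X,p)-G(X,q)|\le C_0|p-q|,\quad |G(X,p)-G(Y,p)|\le C_0|X-Y|(1+|p|).
\end{equation}

\begin{rem}\label{rem:lip}
If $H,F$ satisfy \eqref{eq:L} and $F$ is nonincreasing in $p_d$, then i), ii), iii) and v) hold with $k(q)=q$. Taking $\psi$ linear, we see that comparison holds as soon as, for some $c,C>0$,
\[
\max(H,-F)(X,0,q)\ge cq-C\quad\text{and}\quad\max(F,-H)(X,0,-q)\ge cq-C
\]
for all $q\ge0$ and $X\in[0,T]\times\partial\Omega$.
\end{rem}

Condition \eqref{eq:osg} allows slightly less than linear growth. The next theorem shows that it gives the exact limit.

\begin{theo}[The optimal growth]\label{th:growth}
Let $d\ge2$ and $F(X,p)=-f(p_d)$, where $f:\R\to\R$ is continuous, odd, nondecreasing, and concave on $[0,+\infty)$. Then comparison holds for every $H$ satisfying \eqref{eq:L} if and only if
\[
\int_1^{+\infty}\frac{f(q)}{q^2}\,dq=+\infty .
\]
When the integral converges, comparison fails for $H(t,x,p)=p_1+\tanh(x_1-t)\,p_d$.
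\end{theo}

Assumption iv) therefore cannot simply be deleted. It can be deleted if $u$ and $v$ are regular enough. Given $\alpha,\beta\in(0,1]$, we say that $u$ is \emph{$(\alpha,\beta)$-H\"older} if on each compact subset of $Q$ there is a constant $K$ such that
\begin{equation}\label{eq:hol}
|u(X)-u(Y)|\le K\left(|x_d-y_d|^\alpha+|\xi-\zeta|^\beta\right).
\end{equation}

\begin{theo}[Comparison with no growth condition]\label{th:holder}
Let $\alpha,\beta\in(0,1]$, and set
\[
\alpha_*:=\frac12\quad\text{if}\quad d\le2,\qquad\qquad\alpha_*:=\frac{2-\beta}{3-\beta}\quad\text{if}\quad d\ge3 .
\]
\begin{itemize}
\item[\rm i)] Let $H,F$ satisfy \eqref{eq:L}, with $F$ nonincreasing in $p_d$. If $\alpha>\alpha_*$, then every admissible pair of $(\alpha,\beta)$-H\"older functions satisfies $u\le v$. If $\alpha\ge2/3$, it is enough that $u$ and $v$ satisfy \eqref{eq:hol} for $\xi=\zeta$.
\item[\rm ii)] If $d\ge2$ and $\alpha\le\alpha_*$, there are $H,F$ as in {\rm i)}, bounded and independent of time, and an admissible pair of $(\alpha,\beta)$-H\"older functions such that $u(t,0)>v(t,0)$ for all $t\in(0,T)$.
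\end{itemize}
In particular, for $\alpha=\beta=\gamma$, comparison holds in this class for all such $H,F$ if and only if $\gamma>1/2$ when $d=2$, and if and only if $\gamma>2-\sqrt2$ when $d\ge3$.
\end{theo}

\begin{rem}
For $d=1$ and $\alpha=\beta=\gamma$, the threshold is also $1/2$, by Remark~\ref{rem:1d}. We do not decide the endpoint $\gamma=1/2$ in that dimension.
\end{rem}

\paragraph{Main contribution.}
Consider the problem
\[
\begin{cases}
u_t+a(X)|Du|+b(X)\cdot Du=0&\quad\text{in}\quad(0,T)\times\Omega,\\
u_t+\max\{0,-c(X)\partial_{x_d}u\}=0&\quad\text{on}\quad(0,T)\times\partial\Omega,
\end{cases}
\]
with bounded Lipschitz coefficients and $c\ge1$. The boundary condition is not strictly oblique, and normal coercivity would require $\inf(a-|b_d|)>0$. By Remark~\ref{rem:lip}, it suffices that $\inf(a+b_d)>0$ on the boundary, and $a$ may change sign.

In \cite{FIM}, coercivity makes the tangential sup-convolution of $u$ Lipschitz continuous. This yields the one-sided Lipschitz estimate on which the twin blow-up rests. We put such an estimate into the penalization instead, through a term $L|x_d-y_d|$. The slope $L$ has to be large for the growth condition to apply, and small for the dependence of $H$ on $X$ to be harmless. Condition \eqref{eq:osg} is what makes the two requirements compatible. Theorems~\ref{th:growth} and~\ref{th:holder} show that this competition, which does not exist when $H,F$ are independent of $X$, really decides uniqueness.

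\paragraph{Comparison with known results.}
When $F$ decreases in $p_d$ at a uniform linear rate, no coercivity of $H$ is needed. This is the classical theory of Neumann type conditions, due to P.-L.~Lions \cite{L}, G.~Barles and P.-L.~Lions \cite{BL}, H.~Ishii \cite{I} and G.~Barles \cite{B}.

For $F$ merely monotone, J.~Guerand \cite{G} treated $d=1$ with $H,F$ independent of $(t,x)$. She assumed $F(-\infty)=+\infty$, and either that $H$ is coercive or that $F(+\infty)=-\infty$. Both cases satisfy \eqref{eq:A} with $k=0$. Theorem~\ref{th:growth} shows that her non-coercive result does not extend as it stands to variable coefficients in dimension $d\ge2$. It fails for her example $F=-\operatorname{argsh}(p_d)$.

In higher dimension, the blow-up method of P.-L.~Lions and P.~Souganidis \cite{LS} was developed by G.~Barles and E.~Chasseigne \cite{BC}. N.~Forcadel, C.~Imbert and R.~Monneau \cite{FIM2,FIM} then handled a strong coupling between the tangential variables and the normal derivative, and their method was adapted to Ventcell conditions in \cite{BC2}. For first order equations, these results all assume that $H$ is coercive in the normal direction. For relaxed Dirichlet and state constraint conditions, continuity of the functions to be compared is a known substitute for coercivity, see H.~M.~Soner \cite{So} and \cite[Section 7]{CIL}. By Theorem~\ref{th:holder}, continuity is not enough for dynamic conditions.

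Several ideas below are borrowed. Prescribing the normal slope of the penalization on the diagonal comes from the Neumann theory, and shifting it inwards is Soner's device. Alternatives (a) and (b) of Corollary~\ref{cor:alt} are modelled on those obtained after blow-up in \cite[Section 2]{FIM}. The choice of the parameter $R$ in Section~\ref{s4} is a form of M.~Struwe's monotonicity trick \cite{St}.

\paragraph{Organization of the paper.}
Section~\ref{s2} describes the viscosity inequalities available at a maximum point of a conically penalized function. Section~\ref{s3} contains the barriers. Theorem~\ref{th:main} is proved in Section~\ref{s4}, and Theorem~\ref{th:holder}~i) in Section~\ref{s5}. In Section~\ref{s6} we construct the counterexamples, and prove Theorem~\ref{th:growth} and Theorem~\ref{th:holder}~ii).

\section{Boundary lemmas}\label{s2}

Here we only assume that $H,F$ are continuous and that $F$ is nonincreasing in $p_d$. For $P=(p_0,p)\in\R\times\R^d$, we set
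\[
\mathcal H(X,P):=p_0+H(X,p),\qquad\mathcal F(X,P):=p_0+F(X,p).
\]
Let $u$ be an upper semi-continuous subsolution and $v$ a lower semi-continuous supersolution. Let $g,\Phi$ be $C^1$ functions, $L>0$ and $c\in\R$. Throughout the section, we suppose that
\begin{equation}\label{eq:cone}
u(X)-v(Y)-g(Y)-\Phi(\xi,\zeta)-L|x_d-y_d-c|
\end{equation}
has a local maximum in $Q\times Q$ at $(\bar X,\bar Y)$. With derivatives taken at that point, and with $\nabla$ the space-time gradient, we define for $q\in\R$
\[
H_u(q):=\mathcal H\big(\bar X,(D_\xi\Phi,q)\big),\qquad H_v(q):=\mathcal H\big(\bar Y,(-D_\zeta\Phi,q)-\nabla g\big).
\]
The nonincreasing functions $F_u,F_v$ are defined in the same way from $\mathcal F$, with the conventions $F_u\equiv+\infty$ if $\bar x_d>0$ and $F_v\equiv-\infty$ if $\bar y_d>0$.

\begin{lem}[A common normal slope]\label{lem:slope}
For every $q_0\in[-L,L]$, there is $q\in[-L,L]$ with the following properties.
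\begin{itemize}
\item[\rm i)] $\min(F_u,H_u)(q)\le0\le\max(F_v,H_v)(q)$.
\item[\rm ii)] If $\bar x_d-\bar y_d\neq c$, then $q=L\operatorname{sign}(\bar x_d-\bar y_d-c)$.
\item[\rm iii)] If $c=0$, then $q>q_0$ implies $H_u(q)\le0$, and $q<q_0$ implies $H_v(q)\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
The convex $C^1$ functions
\[
\chi_\eps(z):=\int_0^z\max\{-L,\min\{L,q_0+\sigma/\eps\}\}\,d\sigma
\]
satisfy $\chi_\eps'(0)=q_0$ and converge uniformly to $L|z|$ as $\eps\to0$. In \eqref{eq:cone}, replace $L|x_d-y_d-c|$ by
\[
\chi_\eps(x_d-y_d-c)+|X-\bar X|^2+|Y-\bar Y|^2.
\]
The new function has local maximum points $(X^\eps,Y^\eps)\to(\bar X,\bar Y)$. Along a subsequence, $\chi_\eps'(x^\eps_d-y^\eps_d-c)$ converges to some $q\in[-L,L]$, which clearly satisfies ii). Passing to the limit in the viscosity inequalities at $X^\eps$ and $Y^\eps$ gives i).

If $c=0$ and $q>q_0$, then $x^\eps_d>y^\eps_d\ge0$ for small $\eps$ in the subsequence. So $X^\eps$ is an interior point and $H_u(q)\le0$. In the same way, $Y^\eps$ is an interior point if $q<q_0$.
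\end{proof}

\begin{cor}[Four alternatives]\label{cor:alt}
If $c=0$, one of the following holds.
\begin{itemize}
\item[\rm(a)] $H_u(q)\le0\le H_v(q)$ for some $q\in[-L,L]$, with $|q|=L$ if $\bar x_d\ne\bar y_d$.
\item[\rm(b)] $\bar x_d=\bar y_d=0$ and $\max(F_u,H_u)(q)\le0\le F_v(q)$ for some $q\in[-L,L]$.
\item[\rm(c)] $\bar y_d=0$ and $H_u(L)\le0\le F_v(L)$.
\item[\rm(d)] $\bar x_d=0$ and $F_u(-L)\le0<H_u(-L)$.
\end{itemize}
\end{cor}

\begin{proof}
Assume that (a) fails. Given $q_0$, let $q$ be as in Lemma~\ref{lem:slope}. If $H_u(q)\le0$, then $H_v(q)<0$. Hence, according to the sign of $H_u(q)$,
\begin{equation}\label{eq:two}
\text{either}\quad\big[\,H_u(q)\le0\le F_v(q)\ \text{ and }\ q\ge q_0\,\big]\quad\text{or}\quad\big[\,F_u(q)\le0<H_u(q)\ \text{ and }\ q\le q_0\,\big].
\end{equation}
If $\bar x_d>\bar y_d$, then $q=L$ and $F_u\equiv+\infty$, which gives (c). If $\bar x_d<\bar y_d$, then $q=-L$ and $F_v\equiv-\infty$, which gives (d). Otherwise \eqref{eq:two} forces $\bar x_d=\bar y_d=0$, and we consider the compact set
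\[
S:=\{q\in[-L,L]:\ H_u(q)\le0\le F_v(q)\}.
\]
If $S$ is empty, the choice $q_0=-L$ gives (d). If $L\in S$, we have (c). In the remaining case, $q^*:=\max S<L$. For every $q_0\in(q^*,L]$, the second option in \eqref{eq:two} holds, so that $F_u(q_0)\le F_u(q)\le0$. Letting $q_0\to q^*$, we obtain (b) at $q^*$.
\end{proof}

\section{Barriers}\label{s3}

The next lemma is standard (compare \cite[Lemma 3.1]{FIM}). We include the proof to show that it uses no coercivity. We write $\langle x\rangle:=(1+|x|^2)^{1/2}$.

\begin{lem}[Barriers]\label{lem:bar}
Assume \eqref{eq:A} {\rm i)} and {\rm ii)}, and let $(u,v)$ be admissible. There is a constant $K>0$, and for each $\theta>0$ a constant $C_\theta$, such that for all $X,Y\in[0,T)\times\overline\Omega$
\[
u(X)-v(Y)\le K(1+|x-y|)\qquad\text{and}\qquad u(X)-v(Y)\le\theta+C_\theta(t+s+|x-y|).
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:adm} and the uniform continuity of $u_0$. For the second one, choose $u_0^\theta\in C^1(\overline\Omega)$ with $|u_0-u_0^\theta|\le\theta/2$ and $\ell:=\sup|Du_0^\theta|<+\infty$. Let $C_\theta\ge\ell$ bound $|H|$ and $|F|$ for $|p|\le\ell+1$. For $\mu\in(0,1)$, the function
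\[
u-u_0^\theta-C_\theta t-\mu\langle x\rangle-\frac{\mu}{T-t}
\]
attains its maximum, by \eqref{eq:adm}. The viscosity inequalities prevent this from happening at a positive time. Letting $\mu\to0$, we get $u\le u_0^\theta+\theta/2+C_\theta t$. Similarly $v\ge u_0^\theta-\theta/2-C_\theta t$, and the bound follows.
\end{proof}

\section{The comparison principle for semi-continuous solutions}\label{s4}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that an admissible pair satisfies $u(X_0)-v(X_0)=4m>0$ at some $X_0=(t_0,x_0)$. Fix $\eta\in(0,1]$ with $\eta T^2/(T-t_0)\le m$, and then $\eps>0$ with $\omega(4\eps)<\eta/3$. Set $\Lambda(R):=R+k(\psi(R))$, and note that $\psi(R)\ge R$.
\medskip

\noindent{\bf Step 1: doubling the variables.}\\
For $\mu,\nu\in(0,1)$ and $R\ge1$, we define
\[
\Psi_R(X,Y):=u(X)-v(Y)-g(Y)-\frac R2\sqrt{|\xi-\zeta|^2+\nu^2}-\psi(R)|x_d-y_d|,\qquad g(Y):=\frac{\eta T^2}{T-s}+\mu\langle y\rangle,
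\]
and $M(R):=\sup\Psi_R$. For $R\ge4K$, Lemma~\ref{lem:bar} gives $\Psi_R\le K-\frac R4|X-Y|-g(Y)$. Hence $M(R)\le K$, and on the set $\{\Psi_R\ge m\}$ we have
\[
|X-Y|\le\frac{4K}R,\qquad g(Y)\le K,\qquad\frac m2\le C_{m/2}(t+s+|x-y|).
\]
So there is $R_0\ge\max\{2,4K\}$, independent of $\mu$ and $\nu$, such that $\{\Psi_R\ge m\}$ is a compact subset of $Q\times Q$ for $R\ge R_0$. By \eqref{eq:osg}, we can choose $R_1>R_0$ with
\begin{equation}\label{eq:R1}
\eps\int_{R_0}^{R_1}\frac{dR}{\Lambda(R)}>K .
\end{equation}
Finally we fix $\mu,\nu$ so small that $R_1\nu\le m$, $\mu\langle x_0\rangle\le m$ and $\omega_{\psi(R_1)+1}(\mu)\le\eta/3$. Then $M(R)\ge\Psi_R(X_0,X_0)\ge m$ for $R\in[R_0,R_1]$. For such $R$, the supremum is attained in the fixed compact set $\{\Psi_{R_0}\ge m\}$. In particular $M$ is continuous on $[R_0,R_1]$.
\medskip

\noindent{\bf Step 2: choosing the slope.}\\
Let $R$ maximize $M(R)+\eps\int_{R_0}^R1/\Lambda$ over $[R_0,R_1]$. By \eqref{eq:R1}, we have $R>R_0$. Let $(\bar X,\bar Y)$ be a maximum point of $\Psi_R$, and let $L:=\psi(R)$. For $R'\in(R_0,R)$ we have $\psi(R)-\psi(R')\ge(R-R')L/R$, and therefore
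\[
\eps\int_{R'}^R\frac1\Lambda\ \ge\ M(R')-M(R)\ \ge\ (R-R')\left(\frac12|\bar\xi-\bar\zeta|+\frac LR|\bar x_d-\bar y_d|\right).
\]
Letting $R'\to R$ and using $\Lambda(R)\ge R$, we obtain
\begin{equation}\label{eq:small}
\Lambda(R)\,|\bar\xi-\bar\zeta|\le2\eps,\qquad L\,|\bar x_d-\bar y_d|\le\eps .
\end{equation}

\noindent{\bf Step 3: moving from $\bar X$ to $\bar Y$.}\\
We use the notation of Section~\ref{s2} with $c=0$ and $\Phi=\frac R2\sqrt{|\xi-\zeta|^2+\nu^2}$. The vector $(\lambda,p'):=D_\xi\Phi=-D_\zeta\Phi$ has norm at most $R/2$. Let $|q|\le L$ and $p:=(p',q)$. Since $\partial_sg\ge\eta$, the choice of $\mu$ gives
\begin{equation}\label{eq:HuHv}
H_u(q)=\lambda+H(\bar X,p),\qquad H_v(q)\le\lambda+H(\bar Y,p)-\frac{2\eta}3 .
\end{equation}
The same relations hold for $F$ at boundary points. We claim that
\begin{equation}\label{eq:move}
H(\bar Y,p)<H(\bar X,p)+\frac{2\eta}3\qquad\text{if $H_u(q)\le0$, and either $\bar x_d=\bar y_d$ or $|q|=L$.}
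\end{equation}
Indeed, in that case $1+|p'|+k(|q|)+\max\{0,H(\bar X,p)\}\le1+R+k(L)\le2\Lambda(R)$. By \eqref{eq:A} iii) and \eqref{eq:small}, the point $\hat X:=(\bar\zeta,\bar x_d)$ satisfies
\[
H(\hat X,p)\le H(\bar X,p)+\omega(4\eps)\le R.
\]
If $\bar x_d\ne\bar y_d$, then \eqref{eq:A} v) applies and gives $H(\bar Y,p)\le H(\hat X,p)+\omega(\eps)$. This proves \eqref{eq:move}.
\medskip

\noindent{\bf Step 4: excluding the four alternatives.}\\
Alternative (a) of Corollary~\ref{cor:alt} is impossible, because \eqref{eq:HuHv} and \eqref{eq:move} give $H_v(q)<H_u(q)$. In case (b), we have $\max(F,H)(\bar X,p)\le R/2$. Then \eqref{eq:A} iii) gives $F(\bar Y,p)\le F(\bar X,p)+\omega(4\eps)$, hence $F_v(q)<F_u(q)$, which is impossible too.

In case (c), with $p=(p',L)$, we get $H(\bar Y,p)<-\lambda+2\eta/3<R$ from \eqref{eq:move}, and $-F(\bar Y,p)\le\lambda<R$. In case (d), with $p=(p',-L)$, we get $F(\bar X,p)\le-\lambda<R$ and $-H(\bar X,p)<\lambda<R$. Both cases contradict \eqref{eq:A} iv), and the theorem is proved.
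\end{proof}

\section{The comparison principle for H\"older continuous solutions}\label{s5}

We now prove Theorem~\ref{th:holder} i). Lowering $\alpha$ if necessary, we may assume that $1/2<\alpha\le2/3$. In the whole section, $(u,v)$ is a pair as in the statement, and we suppose for a contradiction that $u>v$ somewhere.

We first localize. For small $\eta>0$ and small $\mu\in(0,\eta/C_0)$, the function $u-v-2\eta T^2/(T-t)-\mu\langle x\rangle$ has a positive maximum $M$ at some $X_0=(\xi_0,z_0)\in Q$. We set
\[
g(X):=M+\frac{2\eta T^2}{T-t}+\mu\langle x\rangle+|X-X_0|^2,\qquad V:=v+g .
\]
Then $u-V\le-|X-X_0|^2$, with equality at $X_0$. Choose $r_0>0$ with $2r_0<\min\{t_0,T-t_0\}$, and so small that
\begin{equation}\label{eq:strict}
g_t-C_0|Dg|\ge\eta\quad\text{on}\quad\mathcal B:=\overline B_{r_0}(\xi_0)\times I,\qquad I:=[z_0-r_0,z_0+r_0]\cap[0,+\infty).
\end{equation}
Let $K$ be a constant in \eqref{eq:hol} for $u$ and $V$ on $\overline B_{2r_0}(\xi_0)\times I$. For $Z\in\overline B_{r_0}\subset\R^d$, we define
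\[
w(Z):=\max_{(\zeta,z)\in\mathcal B}\{u(\zeta+Z,z)-V(\zeta,z)\}.
\]
This function is upper semi-continuous and $w(0)=0$. When tangential regularity is assumed, we also have $w(Z)\le K|Z|^\beta$. By semi-continuity, for sequences with $(\zeta,z)\in\mathcal B$,
\begin{equation}\label{eq:conv}
Z\to0\quad\text{and}\quad u(\zeta+Z,z)-V(\zeta,z)\ge-o(1)\qquad\Longrightarrow\qquad(\zeta,z)\to X_0 .
\end{equation}

Without a growth condition, alternatives (c) and (d) can occur. The next lemma says that the boundary operator must then jump by $\eta$ between two very close points. Its data depend on an index $n\to+\infty$, which we do not write. They are numbers $L\to+\infty$ and $\rho>0$, nonempty compact sets $\mathcal D\subset\overline B_{r_0}$, and $C^1$ functions $\Phi(\xi,\zeta)$. We set
\[
\kappa:=L^{-\frac{\alpha}{1-\alpha}},\qquad F^\pm(\xi,\zeta):=\mathcal F\big((\xi,0),(D_\xi\Phi(\xi,\zeta),\pm L)\big),
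\]
\[
\Psi_0(\xi,\zeta,z):=u(\xi,z)-V(\zeta,z)-\Phi(\xi,\zeta)\qquad\text{for}\quad(\zeta,z)\in\mathcal B,\quad\xi-\zeta\in\mathcal D .
\]
A sequence $(\xi,\zeta,z)$ is called \emph{almost maximizing} if $\Psi_0(\xi,\zeta,z)\ge\max\Psi_0-O(\kappa)$.

\begin{lem}[A jump of the boundary operator]\label{lem:jump}
Assume that $\kappa=o(\rho)$, and that every almost maximizing sequence satisfies
\begin{equation}\label{eq:N}
\left\{\begin{array}{l}
\xi-\zeta\in\operatorname{int}\mathcal D\ \text{ for large $n$},\qquad(\zeta,z)\to X_0,\\[1mm]
|\xi-\zeta|\,(L+|D_\xi\Phi|)\to0,\qquad D_\xi\Phi+D_\zeta\Phi\to0 .
\end{array}\right.
\end{equation}
Then, along a subsequence and for one of the two signs, there are almost maximizing sequences $(\xi_i,\zeta_i,z_i)$, $i=1,2$, such that
\[
|\xi_1-\xi_2|+|\zeta_1-\zeta_2|=o(\rho),\qquad F^\pm(\xi_1,\zeta_1)\le o(1),\qquad F^\pm(\xi_2,\zeta_2)\ge\eta-o(1).
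\]
\end{lem}

\begin{proof}
Define $\delta\to0$ by $K\delta^\alpha=L\delta/2$. Then $L\delta=O(\kappa)$, and $K\sigma^\alpha\le\frac L2(\sigma+\delta)$ for all $\sigma\ge0$.
\medskip

\noindent{\bf Step 1: doubling the normal variable.}\\
Let $|c|\le\delta$. Let $\ell$ be either $0$ or $(|\xi-\bar\xi|^2+|\zeta-\bar\zeta|^2)/\rho$, where $(\bar\xi,\bar\zeta,\bar z)$ is an almost maximizing sequence. For $Y\in\mathcal B$, $x_d\in I$ and $\xi-\zeta\in\mathcal D$, consider
\[
\Psi(X,Y):=u(X)-V(Y)-(\Phi+\ell)(\xi,\zeta)-L|x_d-y_d-c| .
\]
Taking $x_d=y_d$, we see that $\max\Psi\ge\max\Psi_0-O(\kappa)$. On the other hand, the normal regularity of $u$ gives
\[
\Psi(X,Y)\le\Psi_0(\xi,\zeta,y_d)-\ell-\frac L2|x_d-y_d|+\frac32L\delta .
\]
Hence, if $(X,Y)$ maximizes $\Psi$, then $(\xi,\zeta,y_d)$ is almost maximizing and $\ell+L|x_d-y_d|=O(\kappa)$. In particular $D\ell=O(\sqrt{\kappa/\rho})\to0$. For the second choice of $\ell$, we also get $|\xi-\bar\xi|+|\zeta-\bar\zeta|=o(\rho)$.

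By \eqref{eq:N}, $(X,Y)$ is a local maximum point in $Q\times Q$ for large $n$, so Section~\ref{s2} applies. Moreover $|X-Y|(L+|D_\xi\Phi|)\to0$. Using \eqref{eq:L} and \eqref{eq:strict}, we find that, uniformly on $[-L,L]$,
\begin{equation}\label{eq:gap}
H_v\le H_u-\eta+o(1),\qquad F_v\le F_u-\eta+o(1),
\end{equation}
and that
\begin{equation}\label{eq:Fpm}
F_v(\pm L)+\eta-o(1)\le F^\pm(\xi,\zeta)\le F_u(\pm L)+o(1).
\end{equation}

\noindent{\bf Step 2: shifting inwards.}\\
First take $c=0$ and $\ell=0$, and denote by $(\bar X,\bar Y)$ a maximum point. By \eqref{eq:gap}, alternatives (a) and (b) of Corollary~\ref{cor:alt} fail for large $n$. Along a subsequence, either (c) always holds or (d) always holds. In both cases $z_0=0$, so that $\delta\in I$. From now on, $\ell$ is centered at $(\bar\xi,\bar\zeta)$.

In case (c), \eqref{eq:Fpm} gives $F^+(\bar\xi,\bar\zeta)\ge\eta-o(1)$. Let $(X,Y)$ maximize $\Psi$ with $c=-\delta$. If $y_d$ were zero, replacing it by $\delta$ would increase $\Psi$ by at least $L\delta-K\delta^\alpha>0$. So $y_d>0$, and the slope $q$ of Lemma~\ref{lem:slope} satisfies $H_v(q)\ge0$. By \eqref{eq:gap}, $H_u(q)>0$. Therefore $F_u(L)\le F_u(q)\le0$, and $F^+(\xi,\zeta)\le o(1)$.

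In case (d), we have $F^-(\bar\xi,\bar\zeta)\le o(1)$, and we take $c=\delta$. The same argument shows that $x_d>0$ at a maximum point. Then $H_u(q)\le0$, so $H_v(q)<0$ and $F_v(-L)\ge F_v(q)\ge0$. Hence $F^-(\xi,\zeta)\ge\eta-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:holder} i)]
We write $Z=\xi-\zeta$, and we set
\[
\beta_*:=\frac{2-3\alpha}{1-\alpha}\in[0,1),\qquad\text{so that}\quad\frac1{2-\beta_*}=\frac{1-\alpha}\alpha .
\]

\noindent{\bf Step 1: a quadratic penalization.}\\
We claim that
\begin{equation}\label{eq:rough}
\limsup_{Z\to0}\frac{w(Z)}{|Z|^{\beta_*}}>0 .
\end{equation}
Suppose not. Then, as $\nu=1/n\to0$,
\[
M_\nu:=\nu+\max_{|Z|\le r_0}\left\{w(Z)-\frac{|Z|^2}{4\nu}\right\}=o\Big(\nu^{\frac{\beta_*}{2-\beta_*}}\Big),\qquad\text{that is,}\quad\sqrt{\nu M_\nu}=o\Big(\nu^{\frac{1-\alpha}\alpha}\Big).
\]
So we can choose $L$ such that $L\sqrt{\nu M_\nu}\to0$ and $L\nu^{(1-\alpha)/\alpha}\to+\infty$. The first condition implies $L\nu\to0$, and the second one means that $\kappa=o(\nu)$.

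We take $\rho=\nu$, $\mathcal D=\overline B_{r_0}$ and $\Phi=|Z|^2/(2\nu)$. Since $\max\Psi_0\ge0$, almost maximizing sequences satisfy
\[
w(Z)\ge u(\xi,z)-V(\zeta,z)\ge\frac{|Z|^2}{2\nu}-O(\kappa).
\]
Hence $|Z|^2\le4\nu M_\nu$ for large $n$. Together with \eqref{eq:conv}, this gives \eqref{eq:N}. By \eqref{eq:L}, the values of $F^\pm$ along two such sequences at distance $o(\nu)$ differ by at most $o(1)+o(\nu)(1+L+|Z|/\nu)=o(1)$. This contradicts Lemma~\ref{lem:jump}, and proves \eqref{eq:rough}.

If $\alpha=2/3$, then $\beta_*=0$ and \eqref{eq:rough} contradicts the upper semi-continuity of $w$. If $\alpha>(2-\beta)/(3-\beta)$, then $\beta>\beta_*$ and \eqref{eq:rough} contradicts $w\le K|Z|^\beta$. Only the case $d\le2$ remains. Adding a dummy variable if $d=1$, we assume that $d=2$, and we write $Z=(\tau,h)$, where $\tau=t-s$.
\medskip

\noindent{\bf Step 2: scales at which $w$ is concave in one direction.}\\
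Fix $0<\beta_1<\beta_2<1$ with $\beta_1<\beta$ and $\beta_2>\beta_*$. There is $c_1\in(0,1)$ such that every convex combination $G$ of the functions $\sigma^{\beta_1}$ and $\sigma^{\beta_2}$ satisfies
\begin{equation}\label{eq:G}
G(1+\sigma)\le1+G'(1)\sigma-2c_1\sigma^2\qquad\text{for}\quad|\sigma|\le1/2 .
\end{equation}
We fix
\[
B:=c_1+\frac{64}{c_1},\qquad\eps:=\min\left\{1,\frac{c_1}{64C_0B}\right\},\qquad\|Z\|:=|\tau|+\eps|h| .
\]
By \eqref{eq:rough} and $w\le K|Z|^\beta$, the quotient $w(Z)/(\|Z\|^{\beta_2}+\|Z\|^{\beta_1}/n)$ attains a positive maximum over $0<|Z|\le r_0$, at some $\bar Z=(\bar\tau,\bar h)$. By \eqref{eq:rough} again, this maximum tends to $+\infty$ with $n$, so that $\bar Z\to0$. Set
\[
r:=\|\bar Z\|,\qquad m:=w(\bar Z),\qquad R:=\frac mr,\qquad L:=\frac1{r|\log r|},\qquad\rho:=\frac r{|\log r|} .
\]
For large $n$ we have $r^{\beta_2}\le m\le K(r/\eps)^\beta$. Since $\alpha>1/2$, it follows that
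\begin{equation}\label{eq:scales}
\kappa=o(\rho),\qquad\rho=o(m),\qquad m=o(L\rho),\qquad Lr\to0,\qquad R\to+\infty,\qquad R=o(L).
\end{equation}
By construction, $w(Z)\le m\,G(\|Z\|/r)$ for a convex combination $G$ as above. Let $\theta:=G'(1)\in(0,1)$.

One of the numbers $\bar\tau$ and $\eps\bar h$ has absolute value at least $r/2$. Along a subsequence it is always the same one, with a fixed sign $\varsigma$. We use the coordinates
\[
(a,b):=\left(\varsigma\frac{\tau-\bar\tau}r,\ \eps\frac{h-\bar h}r\right)\ \text{ if it is $\bar\tau$},\qquad(a,b):=\left(\varsigma\eps\frac{h-\bar h}r,\ \frac{\tau-\bar\tau}r\right)\ \text{ if it is $\eps\bar h$},
\]
and we take $\mathcal D:=\{|a|\le1/4,\ |b|\le1/4\}$. On $\mathcal D$ we have $|Z|=O(r)$ and $\|Z\|/r\le1+a+|b|$. Since $G$ is increasing and $(a+|b|)^2\ge a^2/2-b^2$, inequality \eqref{eq:G} gives
\begin{equation}\label{eq:concave}
w(Z)\le m\left(1+\theta a-c_1a^2+2|b|\right)\qquad\text{on}\quad\mathcal D,
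\end{equation}
with equality at $\bar Z$.
\medskip

\noindent{\bf Step 3: the case $|\bar\tau|\ge r/2$.}\\
Here concavity lets us choose the time derivative of the penalization, and we keep it away from the zeros of $F^\pm$. Let $(\bar\zeta,\bar z)\in\mathcal B$ realize the maximum that defines $w(\bar Z)$. Among the three numbers $\theta$ and $\theta\pm c_1/16$, we can pick $\theta'$ such that both quantities
\[
A^\pm:=\varsigma\theta'R+F\big((\bar\zeta,0),0,\pm L\big)
\]
satisfy $|A^\pm|\ge c_1R/32$, since each sign rules out at most one choice. We take
\[
\Phi:=m(\theta'a+Bb^2)+\frac{|\zeta-\bar\zeta|^2}{m|\log r|} .
\]
Then $\max\Psi_0\ge m$. By \eqref{eq:scales} and \eqref{eq:concave}, almost maximizing sequences satisfy
\[
\frac{|\zeta-\bar\zeta|^2}{m^2|\log r|}+c_1(a^2+b^2)\le(\theta-\theta')a+2|b|-\frac{64}{c_1}b^2+o(1)\le\frac{c_1}{32}+o(1).
\]
Hence $Z\in\operatorname{int}\mathcal D$ and $|\zeta-\bar\zeta|=O(m|\log r|^{1/2})$. In particular $D_\xi\Phi+D_\zeta\Phi\to0$. Moreover $D_\xi\Phi=(\varsigma\theta'R,\,2B\eps bR)$, so \eqref{eq:N} follows from \eqref{eq:conv} and \eqref{eq:scales}.

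We also have $L|\xi-\bar\zeta|=o(R)$. By \eqref{eq:L},
\[
|F^\pm(\xi,\zeta)-A^\pm|\le C_0B\eps R+o(R)\le\frac{c_1}{64}R+o(R).
\]
Thus, along every almost maximizing sequence, $F^\pm$ has the sign of $A^\pm$ and $|F^\pm|\to+\infty$. This contradicts Lemma~\ref{lem:jump}.
\medskip

\noindent{\bf Step 4: the case $\eps|\bar h|\ge r/2$.}\\
Here the penalization can be taken essentially affine in $h$, with slope $p_1:=\varsigma\theta\eps R$. We make its time derivative stay at each critical value on an interval of length $2\rho$. These values are
\[
\lambda^\pm(\xi):=\frac\eta2-F\big((\xi,0),p_1,\pm L\big).
\]
We have $\lambda^-\le\lambda^+$. For some constant $C_1$, both functions are bounded by $C_1L$ and are $C_1L$-Lipschitz. Consider the ordered list
\[
-C_1L\ \le\ \min\{\lambda^-,0\}\ \le\ \min\{\lambda^+,0\}\ \le\ 0\ \le\ \max\{\lambda^-,0\}\ \le\ \max\{\lambda^+,0\}\ \le\ C_1L .
\]
Mollifying its entries with a common kernel, we get smooth $C_1L$-Lipschitz functions $\lambda_{-3}\le\dots\le\lambda_3$ near $\overline B_{2r_0}(\xi_0)$, uniformly within $o(1)$ of these entries.

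Let $\Theta(\xi,\cdot)$ be the continuous nondecreasing function that equals $\lambda_j(\xi)$ on $[(3j-1)\rho,(3j+1)\rho]$ for $|j|\le3$, is affine between these intervals, and is constant beyond them. We take
\[
\Phi:=m\theta a+J,\qquad J:=\int_0^{\tau-\bar\tau}\Theta(\xi,\sigma)\,d\sigma\ \ge\ C_1L\,\max\{0,|\tau-\bar\tau|-8\rho\} .
\]
Again $\max\Psi_0\ge m$. By \eqref{eq:concave}, almost maximizing sequences satisfy
\[
J+c_1ma^2\le2m|b|+o(m).
\]
Since $m=o(L\rho)$, we get $|\tau-\bar\tau|\le9\rho$. Hence $b\to0$, and then $a\to0$. Furthermore
\[
-D_\zeta\Phi=\big(\Theta(\xi,\tau-\bar\tau),p_1\big)=O(L),\qquad D_\xi\Phi+D_\zeta\Phi=O(L\rho)\to0 .
\]
So \eqref{eq:N} holds, and $F^\pm(\xi,\zeta)=\Theta(\xi,\tau-\bar\tau)-\lambda^\pm(\xi)+\eta/2+o(1)$.

Consider the two sequences given by Lemma~\ref{lem:jump}, and let $\sigma_1,\sigma_2$ be the corresponding values of $\tau-\bar\tau$. Then $|\sigma_1-\sigma_2|=o(\rho)$. Since $L|\xi_1-\xi_2|\to0$, we obtain
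\[
\Theta(\xi_1,\sigma_1)\le\lambda^\pm(\xi_1)-\frac\eta2+o(1),\qquad\Theta(\xi_1,\sigma_2)\ge\lambda^\pm(\xi_1)+\frac\eta2-o(1).
\]
But $\Theta(\xi_1,\cdot)$ is nondecreasing and equals $\lambda^\pm(\xi_1)+o(1)$ on an interval of length $2\rho$. Hence $\sigma_2-\sigma_1\ge2\rho$. This contradiction completes the proof.
\end{proof}

\section{Optimality of the thresholds}\label{s6}

We begin with the growth condition. We write $\sigma_+:=\max\{0,\sigma\}$.

\begin{proof}[Proof of Theorem~\ref{th:growth}]
{\bf Case 1: the integral diverges.}\\
Then $f$ is unbounded, so it is a bijection of $[0,+\infty)$, with a convex inverse vanishing at $0$. Assumption \eqref{eq:A} holds with $k(q)=q$ and $\psi(R):=R+f^{-1}(R)$, and $\psi\le Cf^{-1}$ on $[1,+\infty)$. By Fubini's theorem,
\[
\int_1^{+\infty}\frac{dR}{f^{-1}(R)}=\int_0^{+\infty}\frac{(f(q)-1)_+}{q^2}\,dq=+\infty .
\]
So Theorem~\ref{th:main} applies.
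\medskip

\noindent{\bf Case 2: the integral converges.}\\
Since $f(\coth\sigma)\le f(1)+f(1/\sigma)$ for $\sigma>0$, the function
\[
U(y):=\int_0^{y_+}\big(1+f(\coth\sigma)\big)\,d\sigma
\]
is finite and uniformly continuous on $\R$. With $y:=x_1-t$, we set
\[
v(t,x):=U(y)+(t-x_d\coth y)_+\quad\text{if}\quad y>0,\qquad v(t,x):=0\quad\text{if}\quad y\le0 .
\]
This function is lower semi-continuous, and it is continuous outside $\Sigma:=\{y=0=x_d\}$. Its upper semi-continuous envelope $u$ equals $v$ outside $\Sigma$ and equals $t$ on $\Sigma$. Conditions \eqref{eq:adm} hold with $u_0(x)=U(x_1)$, and $u>v$ on $\Sigma\cap\{t>0\}$. It remains to check the viscosity inequalities.

In $(0,T)\times\Omega$, the function $u=v$ is constant along the integral curves of $\partial_t+\partial_{x_1}+\tanh(y)\partial_{x_d}$. So it is a viscosity solution there.

Near a boundary point with $t>0$ and $y\ne0$, it is of class $C^1$. At that point it satisfies $v_t=f(\partial_{x_d}v)$, both sides being equal to $-f(\coth y)$ if $y>0$ and to $0$ if $y<0$. Both viscosity inequalities follow, because $f$ is nondecreasing.

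Finally, consider a point of $\Sigma$ with $t>0$. If $\varphi$ touches $v$ from below there, then $\varphi_t+\varphi_{x_1}=0$, since $v=0$ on $\Sigma$. This means that $\varphi_t+H(X,D\varphi)=0$. If $\varphi$ touches $u$ from above, we use that $u(t-\sigma,x)-u(t,x)=U(\sigma)-\sigma$ for small $\sigma>0$. It gives $-\varphi_t\ge\sup f$. So either there is no such $\varphi$, or $f$ is bounded and $\varphi_t-f(\varphi_{x_d})\le0$.
\end{proof}

The counterexamples in H\"older classes are built from two functions that are very close to each other but have well separated subdifferentials. Below, $D^-$ and $D^+$ denote the sub- and superdifferential, and $r:=\min\{|y|,1\}$ for $y\in\R^N$.

\begin{lem}[Close functions with separated slopes]\label{lem:V}
Let either $N=1$ and $\beta=1$, or $N=2$ and $\beta\in(0,1)$. There are constants $C\ge1$ and $r_1\in(0,1)$, sets $S_0,S_1\subset\R^N$ at positive distance from each other, and continuous functions $V_0,V_1:\R^N\to\R$, locally Lipschitz outside the origin, such that
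\begin{itemize}
\item[\rm i)] $V_0(0)=V_1(0)=0$, $\ 0\le V_1-V_0\le Cr^{2-\beta}$, and $|DV_i|\le Cr^{\beta-1}$ almost everywhere;
\item[\rm ii)] $D^-V_1(0)=\emptyset$, and $D^-V_i(y)\subset S_i$ for $0<|y|<r_1$ and $i=0,1$.
\end{itemize}
\end{lem}

\begin{proof}
If $N=1$, take $V_1=-|y|$, $V_0=-|y|-r$, $S_1=\{\pm1\}$ and $S_0=\{\pm2\}$.

Let $N=2$. For $j\ge0$ and $i=0,1$, let $E^i_j$ be the set of unit vectors with polar angles $2\pi(l2^{-j}+i/3)$, $l\in\mathbb Z$. Let $s_j:=2^{-j/(1-\beta)}$, and set
\[
W_i(y):=\sup_{j\ge0,\ e\in E^i_j}\left\{(e\cdot y)_+^\beta-(e\cdot y-s_j)_+\right\},\qquad\Gamma_i:=\bigcup_{j\ge0}\left\{\sigma e:\ e\in E^i_j,\ \sigma\ge\frac\beta82^j\right\}.
\]

\noindent{\bf Step 1: the sets $\Gamma_0$ and $\Gamma_1$ are separated.}\\
Take points of $\Gamma_0$ and $\Gamma_1$ with indices $j$ and $j'$, and let $J:=\max\{j,j'\}$. The number $2^J/3$ is at distance $1/3$ from $\mathbb Z$, so the angle between the two points is at least $\frac{2\pi}32^{-J}$. One of them has norm at least $\beta2^J/8$, and its distance to the ray through the other one is at least $2^{-J}$ times its norm. Hence $\operatorname{dist}(\Gamma_0,\Gamma_1)\ge\beta/8$.
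\medskip

\noindent{\bf Step 2: the size of $W_i$.}\\
We claim that
\begin{equation}\label{eq:W}
|y|^\beta-20|y|^{2-\beta}\le W_i(y)\le|y|^\beta\qquad\text{for}\quad|y|\le1 .
\end{equation}
The upper bound is clear. For the lower bound, let $s_{j+1}<|y|\le s_j$, so that $2^{-j}<2|y|^{1-\beta}$. Some $e\in E^i_j$ makes an angle at most $\pi2^{-j}$ with $y$, and then $e\cdot y\ge|y|(1-2\pi^2|y|^{2-2\beta})$. We conclude because $e\cdot y\le s_j$, and $\sigma_+^\beta\ge\sigma$ for $\sigma\le1$.
\medskip

\noindent{\bf Step 3: the slopes of $W_i$.}\\
Let $0<|y|<3r_1$ with $r_1$ small. If the term with index $(j,e)$ is at least $|y|^\beta-21|y|^{2-\beta}$, then $e\cdot y\ge|y|/2$ and $e\cdot y-s_j\le|y|/4$. Hence $s_j\ge|y|/4$, and so $2^j\le4|y|^{\beta-1}$. In view of \eqref{eq:W}, $W_i$ is therefore locally a maximum of finitely many Lipschitz terms.

Any $p\in D^+W_i(y)$ belongs to the superdifferential of a term that realizes the maximum. Thus $p=\sigma e$ with
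\[
\frac\beta82^j\le\frac\beta2|y|^{\beta-1}\le\beta(e\cdot y)^{\beta-1}-1\le\sigma\le\beta(e\cdot y)^{\beta-1}\le2|y|^{\beta-1}.
\]
This shows that $D^+W_i(y)\subset\Gamma_i$, and that $|DW_i|\le2|y|^{\beta-1}$ almost everywhere in $B_{3r_1}$.
\medskip

\noindent{\bf Step 4: conclusion.}\\
Decrease $r_1$ so that $40r_1^{1-\beta}\le\beta/16$. Let $\vartheta$ be a smooth function with values in $[0,1]$, equal to $1$ on $B_{r_1}$ and supported in $B_{2r_1}$. By the previous steps,
\[
V_0:=-\vartheta W_0,\qquad V_1:=\vartheta\left(20|y|^{2-\beta}-W_1\right),\qquad S_0:=-\Gamma_0,\qquad S_1:=-\Gamma_1+\overline B_{\beta/16}
\]
have the required properties. In particular $D^-V_1(0)=\emptyset$, because $V_1\le-|y|^\beta/2$ near $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:holder} ii)]
The H\"older classes are nested, so it is enough to treat $\alpha=(2-\beta)/(3-\beta)$ in the two cases of Lemma~\ref{lem:V}, with $d\ge N+1$. The case $N=1$, where $(\alpha,\beta)=(1/2,1)$, covers $d=2$ for all $\beta$, as well as $\beta=1$ for all $d\ge3$. We write $y:=(x_1,\dots,x_N)$ and $\hat p:=(p_1,\dots,p_N)$.
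\medskip

\noindent{\bf Step 1: the equation.}\\
Choose Lipschitz functions $a_0,a_1:\R^N\to[0,1]$ with $a_i=1$ on $S_i$ and $a_0a_1\equiv0$. Let $A:=\max\{2C,1/r_1\}$ and $\chi(\sigma):=\min\{1,(C+1-\sigma)_+\}$. We define
\[
F(p):=a_0(\hat p),\qquad H(x,p):=\min\{a_1(\hat p),(p_d)_+\}+E,\qquad E:=\min\{1,Ar(1+|p_d|)\}\,\chi\big(r^{1-\beta}|\hat p|\big).
\]
These functions are bounded and uniformly Lipschitz in $p$. Since $\chi'$ vanishes on $(C+1,+\infty)$, we have $|\partial_rE|\le A(C+2)(1+|p_d|)$. Hence \eqref{eq:L} holds.
\medskip

\noindent{\bf Step 2: the pair.}\\
Take $K:=(C+1)/\beta$ and
\[
u(t,x):=u_0(x):=-K(|y|^\beta+|y|),\qquad v(t,x):=-t+x_d+\min\{V_0(y)+x_d^\alpha,\ V_1(y)\}.
\]
Integrating the gradient bound of Lemma~\ref{lem:V} along segments, we see that $V_0,V_1$ are locally $\beta$-H\"older and that $u_0\le V_0$. So $u$ and $v$ are $(\alpha,\beta)$-H\"older and satisfy \eqref{eq:adm}, while $u(t,0)-v(t,0)=t$.
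\medskip

\noindent{\bf Step 3: $u$ is a subsolution.}\\
Let $\varphi$ touch $u$ from above, and let $p=D\varphi$ at the contact point. Then $\varphi_t=0$. We also have $E=0$, because either $r=0$ or $r^{1-\beta}|\hat p|\ge K\beta=C+1$. At an interior point, $p_d=0$ and so $H=0$. At a boundary point, $\min(F,H)\le\min(a_0,a_1)=0$.
\medskip

\noindent{\bf Step 4: $v$ is a supersolution.}\\
Let $\varphi$ touch $v$ from below. Then $\varphi_t=-1$, and $\hat p\in D^-V_i(y)$ whenever the term containing $V_i$ realizes the minimum. At $y=0$ the term $V_1$ does, so contact is impossible there. Hence $y\ne0$ and $\chi(r^{1-\beta}|\hat p|)=1$. If $|y|\ge r_1$, then $H\ge E=1$. If $0<|y|<r_1$, there are three cases.
\begin{itemize}
\item If $x_d=0$, then $V_0$ realizes the minimum. So $\hat p\in S_0$ and $F=1$.
\item If $x_d>0$ and $V_1$ realizes the minimum, then $\hat p\in S_1$ and $p_d=1$. So $H\ge1$.
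\item Otherwise $0<x_d^\alpha\le Cr^{2-\beta}$ and $p_d=1+\alpha x_d^{\alpha-1}$. Since $(1-\alpha)/\alpha=1/(2-\beta)$, we get $p_d\ge1/(2Cr)$. So $H\ge E=1$.
\end{itemize}
The supersolution inequality holds in each case, and the proof is complete.
\end{proof}

\begin{rem}[Dimension one]\label{rem:1d}
Let $d=1$ and $\eps>0$. Remove from $\R$ the open intervals of radius $c\,2^{-j(1+\eps)}$ centered at the points $l2^{-j}$, for $j\ge0$ and $l\in\mathbb Z$. For small $c>0$, the remaining closed set $\mathcal K$ has positive measure in $(0,T)$. Let $b:=\operatorname{dist}(\cdot,\mathcal K)$ and $B(t):=\int_0^tb$. The integral of $b$ over any interval of length $\ell\le1$ is at least $c'\ell^{2+2\eps}$. So $B^{-1}$ is locally H\"older continuous with exponent $1/(2+2\eps)$.

Take $H=b(t)p$ and $F=-1$. Let $g(t)$ be either $t_+$ or the measure of $[0,t_+]\setminus\mathcal K$, and set $u(t,x):=g(B^{-1}(B(t)-x))$. This function is constant along characteristics. At a boundary point, every test function satisfies $0\le\varphi_t\le1$. If $t\notin\mathcal K$ then $\varphi_t=1$, and if $t\in\mathcal K$ then $H=0$. We thus obtain two distinct bounded solutions of \eqref{eq:hj} with zero initial data, whose H\"older exponent is as close to $1/2$ as we wish.
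\end{rem}

\end{document}
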